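# A short proof of Strom's theorem on localizations that preserve cofiber sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strom proved that a localization functor $L_f$, with $L_fS^N$ simply connected and not contractible, preserves cofiber sequences of $(N-1)$-connected finite complexes exactly when it acts on them as localization at a set of primes. We give a short proof that uses neither solid rings nor resolving classes. We also show that the simple connectivity hypothesis is redundant, and we recover Strom's characterization of rationalization.

## 1. Introduction

Let $f\colon P\to P'$ be a map of pointed CW complexes. Let $L=L_f$ be the localization functor of Bousfield and Farjoun [4], with coaugmentation $\eta\colon \mathrm{id}\to L$. Fix $N\ge2$, and let $\mathcal K(N)$ be the class of spaces homotopy equivalent to $(N-1)$-connected finite complexes.

For a map $\alpha$ with homotopy cofiber $C_\alpha$, the coaugmentation of $C_\alpha$ factors as
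$$C_\alpha\longrightarrow C_{L\alpha}\xrightarrow{\ \xi\ }LC_\alpha .$$
We say that $L$ *commutes with cofiber sequences in* $\mathcal K(N)$ if $\xi$ is a weak equivalence for every map $\alpha$ between spaces in $\mathcal K(N)$.

**Theorem 1** (Strom [8, Theorem 1]). *Suppose that $LS^N$ is simply connected and not contractible. The following are equivalent.*

1. *The restriction of $L$ to $\mathcal K(N)$ is $R$-localization for some unital subring $R\subseteq\mathbb Q$.*
2. *$L$ commutes with cofiber sequences in $\mathcal K(N)$.*

### Previous work

To my knowledge, Strom's is the only proof in the literature; the comparison below refers to its arXiv version. Beyond standard material, it relies on the Bousfield–Kan structure theory of solid rings [2] and on a desuspension theorem for resolving classes [9, Theorem 8]. As Strom notes, Casacuberta and Gutiérrez proved a related result for smashing localizations of spectra [3, Theorem 5.14].

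### What is new

The main contribution is the proof of Theorem 1 in Section 3. Its first step is Strom's idea of applying $L$ to the cofiber sequence relating a wedge, a product and a smash product. Two observations replace the rest of his argument.

The first is to study the *cofiber* $C$ of $S^N\to LS^N$. Over each field, the Künneth theorem forces either $C$ or $LS^N$ to be acyclic. This identifies the ring $R$ and the coaugmentation at the same time.

The second is to induct by *collapsing a bottom cell*. Attaching an $N$-cell involves $S^{N-1}$, which is not in $\mathcal K(N)$. Collapsing a bottom cell never leaves $\mathcal K(N)$, so no desuspension is needed.

| Task | Proof in [8] | Proof here |
|---|---|---|
| Find the homology of $LS^N$ | Connectivity calculation, concentration in one degree, ring structure, structure theory of solid rings, Tor calculation | Künneth theorem over fields |
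| Identify the map $S^N\to LS^N$ | Separate argument that it represents a unit | No further argument |
| Pass to finite complexes | Co-H structures, Freudenthal's theorem, an auxiliary localization functor, the desuspension theorem, cell induction | Cell induction with van Kampen's theorem and the five lemma |

A short additional argument, given in Section 4, removes the hypothesis on $LS^N$. This strengthening appears to be new.

**Theorem 2.** *For any $f$ and any $N\geq 2$, the functor $L$ commutes with cofiber sequences in $\mathcal K(N)$ if and only if either its restriction to $\mathcal K(N)$ is $R$-localization for some unital subring $R\subseteq \mathbb Q$, or $LK\simeq *$ for all $K\in\mathcal K(N)$.*

Section 5 deduces Strom's characterization of rationalization. No result of [8] is assumed.

## 2. Definitions and standard facts

We work with well-pointed compactly generated spaces of CW homotopy type. Homology has integer coefficients unless stated otherwise.

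### $f$-localization

A space $Z$ is *local* if $\operatorname{map}_*(f,Z)$ is a weak equivalence. A map $u$ is an *$f$-equivalence* if $\operatorname{map}_*(u,Z)$ is a weak equivalence for every local $Z$. An *$f$-localization* is an $f$-equivalence with local target. Each $\eta\colon A\to LA$ is an $f$-localization. We use three formal facts from [4, Chapter 1] and recall their proofs.

**(F1)** *An $f$-equivalence between local spaces is a homotopy equivalence.*

This is the Yoneda lemma in the homotopy category of local spaces.

**(F2)** *The $f$-equivalences are closed under pointed homotopy colimits, and under smashing with any space $W$.*

Indeed, $\operatorname{map}_*(-,Z)$ turns homotopy colimits into homotopy limits, and $\operatorname{map}_*(A\wedge W,Z)=\operatorname{map}_*(W,\operatorname{map}_*(A,Z))$.

**(F3)** *If $u$ and $v$ are $f$-localizations between connected spaces, then so is $u\times v$.*

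A product of local spaces is local. Let $Z_0$ denote the base point component of $Z$. For connected $A$ there is a fibration $\operatorname{map}_*(A,Z)\to\operatorname{map}(A,Z_0)\to Z_0$. Hence a map of connected spaces is an $f$-equivalence exactly when it induces a weak equivalence on $\operatorname{map}(-,Z_0)$ for each local $Z$. The unpointed exponential law now shows that $u\times1$ and $1\times v$ are $f$-equivalences.

### $R$-localization

Let $R\subseteq\mathbb Q$ be a unital subring. Say that $A\to A'$ *localizes homology* if both maps
$$\widetilde H_*(A)\otimes R\longrightarrow\widetilde H_*(A')\otimes R\longleftarrow\widetilde H_*(A')$$
are isomorphisms. A map of simply connected spaces is an $R$-localization exactly when it localizes homology [10, Theorem 2.1], [7, Theorem 6.1.2]. Since $R$ is flat, the five lemma gives:

**(R)** *In a map of cofiber sequences, if two of the three maps localize homology, then so does the third.*

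Condition (1) of Theorem 1 says that $\eta_K$ is an $R$-localization for every $K\in\mathcal K(N)$. For any $R$-localization functor $L_R$, this gives natural equivalences $LK\to L_RLK\leftarrow L_RK$.

### Acyclicity and cell structures

For a field $k$, a space $A$ is *$k$-acyclic* if $\widetilde H_*(A;k)=0$. It is $\mathbb Q$-acyclic exactly when $\widetilde H_*(A)$ is torsion. By the Bockstein sequence, it is $\mathbb F_p$-acyclic exactly when $p$ acts bijectively on $\widetilde H_*(A)$. In particular, a space that is acyclic over every field has $\widetilde H_*(A)=0$.

Finally, a simply connected complex with finitely generated homology has a minimal cell structure up to homotopy [6, Proposition 4C.1]. This has one $n$-cell for each infinite cyclic summand of $H_n$, and an $n$-cell and an $(n+1)$-cell for each finite cyclic summand. Thus every space in $\mathcal K(N)$ is equivalent to a finite complex whose cells, apart from the base point, have dimension at least $N$.

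## 3. Proof of Theorem 1

**(1) implies (2).** Let $\alpha$ be a map in $\mathcal K(N)$. The space $C_{L\alpha}$ is simply connected, and $C_\alpha\to C_{L\alpha}$ localizes homology by (R). The map $C_\alpha\to LC_\alpha$ is also an $R$-localization, because $C_\alpha\in\mathcal K(N)$. So $\xi$ is a homology isomorphism between simply connected spaces, and hence an equivalence.

**(2) implies (1).** We use (2) in the following form.

> $(*)$ Suppose that the square
> $$\begin{array}{ccc}A&\xrightarrow{\ \alpha\ }&B\\ \downarrow&&\downarrow\\ A'&\xrightarrow{\ \alpha'\ }&B'\end{array}$$
> commutes, that $A,B\in\mathcal K(N)$, and that the vertical maps are $f$-localizations. Then $C_\alpha\to C_{\alpha'}$ is an $f$-localization.

Indeed, this map is an $f$-equivalence by (F2). Its target is local, because (F1) and (2) give $C_{\alpha'}\simeq C_{L\alpha'}\simeq C_{L\alpha}\simeq LC_\alpha$.

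Write $S=S^N$ and $X=LS$. Let $u\colon S\to X$ be the coaugmentation, and let $C$ be its cofiber.

**Step 1. The space $C\wedge\Sigma X$ is contractible.**

Apply $(*)$ three times.

- The maps $\Sigma^jS\to *$ and $\Sigma^jX\to *$ show inductively that $\Sigma^ju$ is an $f$-localization for all $j\geq0$.
- The constant maps $S\to S$ and $X\to X$ show that $u\vee\Sigma u$ is an $f$-localization.
- By (F3), $u\times\Sigma u$ is also an $f$-localization. The inclusions $S\vee\Sigma S\to S\times\Sigma S$ and $X\vee\Sigma X\to X\times\Sigma X$ therefore show that $X\wedge\Sigma X$ is local.

The space $S\wedge\Sigma X=\Sigma^{N+1}X$ is local as well. By (F2) and (F1),
$$u\wedge1\colon S\wedge\Sigma X\longrightarrow X\wedge\Sigma X$$
is a homotopy equivalence. Its cofiber is $C\wedge\Sigma X$.

**Step 2. The map $u$ is an $R$-localization for some $R\subseteq\mathbb Q$.**

By Step 1 and the Künneth theorem, $\widetilde H_*(C;k)\otimes_k\widetilde H_*(X;k)=0$ for every field $k$. Thus
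$$\text{for every field }k,\text{ either }C\text{ or }X\text{ is }k\text{-acyclic.}\tag{$\dagger$}$$

Suppose that $X$ is $\mathbb Q$-acyclic. In the exact sequence
$$H_{N+1}(C)\longrightarrow H_N(S)=\mathbb Z\longrightarrow H_N(X)$$
the last group is torsion, so $H_{N+1}(C)$ maps onto an infinite cyclic group. By universal coefficients, $C$ is not acyclic over any field. By $(\dagger)$, $X$ is then acyclic over every field, so $\widetilde H_*(X)=0$. This is impossible, since $X$ is simply connected and not contractible.

Hence $C$ is $\mathbb Q$-acyclic. Put
$$R=\mathbb Z[\,1/p : X\text{ is }\mathbb F_p\text{-acyclic}\,].$$
The inverted primes act bijectively on $\widetilde H_*(X)$, so $\widetilde H_*(X)\to\widetilde H_*(X)\otimes R$ is an isomorphism. By $(\dagger)$, all other primes act bijectively on the torsion group $\widetilde H_*(C)$, so $\widetilde H_*(C)\otimes R=0$. Therefore $u$ localizes homology.

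**Step 3. The map $\eta_K$ is an $R$-localization for every $K\in\mathcal K(N)$.**

This holds for $K=S^n$ with $n\ge N$, because $\eta_{S^n}$ is equivalent to $\Sigma^{n-N}u$ by Step 1.

In general, take $K$ finite, with all cells other than the base point in dimensions at least $N$. We induct on the number of cells, the case $K=*$ being trivial. A cell of least positive dimension forms a subcomplex $S^n\subseteq K$ with $n\geq N$, and the inductive hypothesis applies to $K/S^n$. By (2), $\eta$ gives a map of cofiber sequences
$$\begin{array}{ccccc}S^n&\longrightarrow&K&\longrightarrow&K/S^n\\ \downarrow&&\downarrow&&\downarrow\\ LS^n&\longrightarrow&LK&\longrightarrow&L(K/S^n).\end{array}$$
The outer vertical maps are $R$-localizations, so $\eta_K$ localizes homology by (R). By van Kampen's theorem, coning off the simply connected space $LS^n$ changes neither $\pi_0$ nor $\pi_1$. Since $L(K/S^n)$ is simply connected, so is $LK$. Thus $\eta_K$ is an $R$-localization. ∎

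## 4. Proof of Theorem 2

The proof that (1) implies (2) needs no separate hypothesis on $LS^N$. Condition (2) also clearly holds if $L$ is trivial on $\mathcal K(N)$.

Conversely, assume (2) and keep the notation of Section 3. We show that $X$ is simply connected.

Let $e\colon X\to X$ fix the base point component and send all other components to the base point. Then $eu=u$. Since $u$ is an $f$-localization, $e\simeq\mathrm{id}$, and so $X$ is connected.

Step 1 needs only this connectedness. Step 2 then shows that either $X$ is acyclic or $u$ localizes homology. In both cases $H_1(X)=0$, so $G=\pi_1X$ is perfect.

Let $D$ be the cofiber of the diagonal $S\to S\times S$. We compute $\pi_1LD$ in two ways.

By $(*)$ and (F3), $LD$ is equivalent to the cofiber of the diagonal $X\to X\times X$. So $\pi_1LD$ is the quotient of $G\times G$ by the normal closure of the diagonal. In this quotient $(g,1)=(1,g^{-1})$, so the two commuting factors have the same image. Thus $\pi_1LD$ is an abelian quotient of $G$, and is therefore trivial.

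On the other hand, $D$ is simply connected, and its reduced homology is $\mathbb Z$ in degrees $N$ and $2N$ and zero otherwise. Hence $D\simeq S^N\cup e^{2N}$. By (2), $LD$ is equivalent to the cofiber of a map $LS^{2N-1}\to X$. The space $LS^{2N-1}\simeq\Sigma^{N-1}X$ is simply connected, since $X$ is connected and $N\geq2$. So $\pi_1LD\cong G$.

It follows that $G=1$. If $X$ is not contractible, Theorem 1 applies. If $X$ is contractible, then so is $LS^n\simeq\Sigma^{n-N}X$ for every $n\ge N$. The cofiber sequences of Step 3 then give $LK\simeq L(K/S^n)\simeq *$ by induction. ∎

## 5. The characterization of rationalization

The following is [8, Theorem 2], without the requirement that $LS^2$ be simply connected. The uses of Moore spaces and Postnikov towers follow Strom.

**Corollary 3.** *The restriction of $L$ to all simply connected spaces is rationalization if and only if:*

- *(a) $LS^2$ is not contractible;*
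- *(b) $L$ commutes with cofiber sequences in $\mathcal K(2)$; and*
- *(c) for each $K\in\mathcal K(2)$, some suspension $\Sigma^jLK$ is equivalent to a wedge of spaces $LS^n$, for various $n$.*

*Proof.* Rationalization satisfies (a), and it satisfies (b) by Theorem 1. It satisfies (c) because a simply connected suspension is rationally a wedge of spheres [5, Theorem 24.5].

Conversely, assume (a)–(c). By Theorem 2, $L$ is $R$-localization on $\mathcal K(2)$.

*The ring $R$ is $\mathbb Q$.* Let $p$ be prime and apply (c) to $K=S^2\cup_pe^3$. A summand $LS^n$ with $n\geq2$ has torsion-free homology. A summand with $n\le1$ is simply connected, being a retract of $\Sigma^jLK$. Its coaugmentation is therefore null, which makes it contractible. Thus $H_2(LK)=R/pR$ is torsion-free, and so $p$ is invertible in $R$.

It remains to show that rationalization $r_Y\colon Y\to Y_{\mathbb Q}$ is an $f$-localization for every simply connected $Y$.

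*The map $r_Y$ is an $f$-equivalence.* This holds for the spheres $S^n$ with $n\geq2$. By its homological description, rationalization commutes with wedges, cofibers and mapping telescopes of simply connected spaces. Up to homotopy, $Y$ is built from these spheres by these operations, since it has a CW model with trivial $1$-skeleton. Now apply (F2).

*The space $Y_{\mathbb Q}$ is local.* For odd $n\geq3$, the space $K(\mathbb Q,n)\simeq S^n_{\mathbb Q}\simeq LS^n$ is local. Recall that
$$\pi_i\operatorname{map}_*(A,K(V,n))=\widetilde H^{n-i}(A;V).$$
Taking $V=\mathbb Q$ shows that $f$ is an isomorphism on rational cohomology, and hence on rational homology. The same formula then shows that $K(V,n)$ is local for every rational vector space $V$ and every $n$.

Local spaces are closed under homotopy limits, since $\operatorname{map}_*(A,-)$ preserves them. Each Postnikov stage of $Y_{\mathbb Q}$ is the homotopy fiber of a map from the preceding stage to some such $K(V,n)$. Hence every stage is local, and so is their homotopy limit $Y_{\mathbb Q}$. ∎

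*Attribution.* Testing acyclicity one prime field at a time, as in Step 2, is a classical technique; see Bousfield [1].
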